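\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Local uniqueness in the Rundell--Sacks inverse problem\\ for all pairs of angular momenta}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The radial Schr\"odinger operator on the unit interval with a real square integrable potential is considered. Rundell and Sacks conjectured that the Dirichlet spectra for two distinct angular momenta determine the potential. In a neighborhood of the zero potential, this was known for the pairs $(0,1)$, $(1,2)$, and $(0,3)$. We prove this local form of the conjecture, and also its linearized form, for every pair of angular momenta and in every space dimension $D \ge 2$. For potentials of arbitrary size, we show that local uniqueness holds on an open dense set and that all isospectral sets are locally finite-dimensional. If the difference of the angular momenta is even, the two spectra merge asymptotically. We treat this case in a Banach space whose norm contains a divided difference of the two characteristic functions.

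\vspace{1cm}

\section{Introduction}

We study an inverse spectral problem for the radial Schr\"odinger operator $-y'' + \ell(\ell+1)x^{-2}y + q(x)y$. The function $q$ is called the \textit{potential}, and the number $\ell$ is called the \textit{angular momentum}.

For the regular Sturm--Liouville operator ($\ell = 0$), one spectrum does not suffice to find the potential. One has to add either the norming constants or a second spectrum, taken with another boundary condition (see \cite{Borg46} and the monographs \cite{Mar86, PT87, FY01}). This theory was carried over to a \textit{fixed} angular momentum $\ell \ne 0$ by Guillot and Ralston \cite{GR88}, Carlson \cite{Car97}, Serier \cite{Ser07}, Albeverio, Hryniv, and Mykytyuk \cite{AHM07}, and Kostenko, Sakhnovich, and Teschl \cite{KST10}. Recent results for partially known potentials can be found in \cite{LX26, XYBX26}.

For a real function $q \in L_2(0,1)$ and $\ell \ge -1/2$, denote by $L_\ell(q)$ the boundary value problem
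\begin{gather} \label{eqv}
-y'' + \frac{\ell(\ell+1)}{x^2}\,y + q(x)y = \la y, \quad x \in (0,1), \\ \label{bc}
y(x) = O(x^{\ell+1}) \:\: \text{as} \:\: x \to 0, \qquad y(1) = 0.
\end{gather}
Such problems arise when the variables are separated for the Dirichlet operator $-\Delta + q(|x|)$ in the unit ball of $\mathbb R^D$, $D \ge 2$. Spherical harmonics of degree $m$ lead to $\ell = m + (D-3)/2$. Thus a single physical system supplies the spectra of $L_\ell(q)$ for \textit{several} values of $\ell$, which differ by integers. In contrast to norming constants, these data are energy levels, and they require no change of the boundary condition.

Rundell and Sacks \cite{RS01} conjectured that the spectra for any two distinct angular momenta $\ell_1$ and $\ell_2$ determine $q$. They supported the conjecture by a study of the linearized problem and by numerical reconstructions. Earlier, Carlson and Shubin \cite{CS94} had shown that the set of potentials with two prescribed spectra is locally finite-dimensional if $\ell_2 - \ell_1$ is \textit{odd} (see also \cite{Sh93}).

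The closest work to ours is that of Gobin, Gr\'ebert, Helffer, and Nicoleau \cite{GGHN1}. They proved uniqueness in a neighborhood of $q = 0$ for $(\ell_1, \ell_2) = (0,1)$, $(1,2)$, and $(0,3)$. Their method uses the Kneser--Sommerfeld formula and an explicit analysis of a singular differential equation, carried out for each pair separately. The same authors obtained local uniqueness for radial Dirac systems, again for particular pairs with odd difference \cite{GGHN2, GGHN3}. In \cite{GGHN2}, the pair $(0,2)$ is left open because the range of the linearized spectral map is not known to be closed. To our knowledge, local uniqueness for \eqref{eqv}--\eqref{bc} has not been established for any pair with \textit{even} difference.

In this paper, we prove the local and the linearized forms of the Rundell--Sacks conjecture for all $\ell_1 \ge -1/2$ and all $\ell_2 - \ell_1 \in \mathbb N$. We also extend the Carlson--Shubin theorem to even differences and obtain local uniqueness near generic potentials of arbitrary size. Our theorems do not exclude isospectral potentials lying far from each other, and we make no claim on this global question.

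Our norm for even $\ell_2 - \ell_1$ adapts an idea from the work of Bondarenko \cite{Bond21} on matrix Sturm--Liouville operators, which develops Yurko's method of spectral mappings \cite{FY01}. In \cite{Bond21}, asymptotically equal eigenvalues are collected into groups, and the problem is compared with the zero-potential model in a Banach space whose norm contains difference quotients within each group. The resulting linear equation is handled by a compactness argument, and its homogeneous version by means of an entire function. Our argument has a similar outline, with a divided difference of the characteristic functions of two \textit{different} operators. We also use a classical recurrence for products of Bessel functions, which underlies the transformation operators of \cite{GR88, RS01, Ser07}. The kernel of the linearized problem is reduced to an ordinary differential equation, as in \cite{GGHN1}, but our independent variable is the spectral parameter.

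Section~2 contains preliminaries and the statements of the results. In Section~3, we construct the Banach space and derive the \textit{main equation}. Section~4 provides estimates for the operators in this equation. Its unique solvability near the model problem is established in Section~5. In Section~6, we deduce the main theorems and give a reconstruction algorithm.

Three difficulties have to be dealt with.

\begin{enumerate}
\item The order of the differential system for the kernel grows with $\ell_2 - \ell_1$. We do not solve this system. Instead, we use the energy identity \eqref{energy}, which has the same form for all pairs.

\item For even $\ell_2 - \ell_1$, the two spectra give the same information in the leading order, and the linearized map is not bounded below in the standard norm (Remark~\ref{rem:norm}). The divided difference in \eqref{defD} recovers the missing half of the information.

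\item A plain divided difference is unbounded on $L_2(0,1)$ because of the singularity at $x = 0$. We compose it with the operator $d^2/d\rho^2 + 1$, $\rho = \sqrt\la$, and show that the whole nonlinear problem is analytic in the resulting norm.
\end{enumerate}

\section{Preliminaries and main results}

In this section, we recall the necessary facts on Bessel functions and on the problem $L_\ell(q)$. Then we state the inverse problem and our main results, Theorems~\ref{thm:loc}--\ref{thm:gen}.

The following {\bf notations} are used throughout.

\begin{enumerate}
\item The numbers $\ell_1 \ge -1/2$ and $\ell_2 = \ell_1 + p$, $p \in \mathbb N$, are fixed. The letter $\ell$ denotes any number $\ell \ge -1/2$.
\item $\la = \rho^2$, $\theta := \rho \frac{d}{d\rho}$, and $\Pi := \{ \rho \in \mathbb C \colon \re \rho > 1/2, \: |\im \rho| < 1/2 \}$. The space $L_2(\Pi)$ is taken with the area measure.
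\item Potentials and their variations are real. We write $\| \cdot \|$ for the norm in $L_2(0,1)$ and put
$$
\mathcal H := \Bigl\{ v \in L_2(0,1) \colon \int_0^1 v(x)\,dx = 0 \Bigr\}.
$$
\item The letter $C$ denotes positive constants, which may depend on the angular momenta.
\end{enumerate}

Introduce the Riccati--Bessel functions
$$
u_\ell(z) := \sqrt{\frac{\pi z}{2}}\, J_{\ell+1/2}(z), \qquad
e_\ell(z) := i\sqrt{\frac{\pi z}{2}}\, H^{(1)}_{\ell+1/2}(z).
$$

\begin{prop}[{\cite[Chapter~10]{DLMF}}] \label{prop:bessel}
The function $z^{-\ell-1}u_\ell(z)$ is even, entire, and of exponential type. For $z > 0$, we have $u_\ell = \im e_\ell$ and $e_\ell u_\ell' - e_\ell' u_\ell = 1$. For $a \ge 1/2$, both $y = u$ and $y = e$ satisfy
\begin{equation} \label{rec}
y_{a-1}' = \frac{a}{z}\,y_{a-1} - y_a, \qquad y_a' = y_{a-1} - \frac{a}{z}\,y_a.
\end{equation}
In the region $|\arg z| \le \pi/4$, $|\im z| \le 1$, the following relations hold:
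\begin{gather} \label{large}
e_\ell(z) = e^{i(z - \ell\pi/2)}\Bigl(1 + \frac{i\ell(\ell+1)}{2z} + O(z^{-2})\Bigr), \quad
u_\ell(z) = \sin\Bigl(z - \frac{\ell\pi}{2}\Bigr) + O(z^{-1}), \quad |z| \ge 1, \\ \label{small}
|u_\ell(z)| \le C|z|^{\ell+1}, \quad |e_\ell(z)| \le C|z|^{-\max\{\ell, 0\}}, \quad |z| \le 1.
\end{gather}
\end{prop}

Put
$$
g_\ell(x,t,\rho) := u_\ell(\rho x)e_\ell(\rho t) - e_\ell(\rho x)u_\ell(\rho t).
$$

\begin{prop}[\cite{KST10}] \label{prop:char}
The solution $\varphi_\ell(x,\rho)$ of \eqref{eqv} such that $\varphi_\ell(x,\rho) \sim u_\ell(\rho x)$ as $x \to 0$ is obtained by successive approximations from the equation
\begin{equation} \label{volt}
\varphi_\ell(x,\rho) = u_\ell(\rho x) + \frac{1}{\rho}\int_0^x g_\ell(x,t,\rho)q(t)\varphi_\ell(t,\rho)\,dt.
\end{equation}
Let $\Delta_\ell(\rho,q) := \varphi_\ell(1,\rho)$. Then $\rho^{-\ell-1}\Delta_\ell(\rho,q)$ is an entire function of $\la$ of order $1/2$. Its zeros are real and simple, and they are exactly the eigenvalues $\{\la_{\ell,n}(q)\}_{n \ge 1}$ of $L_\ell(q)$, numbered in increasing order.
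\end{prop}

We call $\Delta_\ell$ the \textit{characteristic function} of $L_\ell(q)$.

\begin{ip} \label{ip:1}
Given the two spectra $\{\la_{\ell_1,n}(q)\}_{n \ge 1}$ and $\{\la_{\ell_2,n}(q)\}_{n \ge 1}$, find $q$.
\end{ip}

Two potentials are called \textit{isospectral} if both of these spectra are the same for them. We say that \textit{local uniqueness holds at $q$} if some neighborhood of $q$ in $L_2(0,1)$ contains no pair of distinct isospectral potentials. Our main result is the local form of the Rundell--Sacks conjecture.

\begin{thm} \label{thm:loc}
For any $\ell_1 \ge -1/2$ and $\ell_2 - \ell_1 \in \mathbb N$, there exists $\eps > 0$ with the following property. If $\|q\| \le \eps$, $\|\tilde q\| \le \eps$, and
$$
\la_{\ell_1,n}(q) = \la_{\ell_1,n}(\tilde q), \quad \la_{\ell_2,n}(q) = \la_{\ell_2,n}(\tilde q), \quad n \ge 1,
$$
then $q = \tilde q$ a.e. on $(0,1)$.
\end{thm}

The gradient of an eigenvalue with respect to $q$ is the square of the normalized eigenfunction. So the linearized conjecture is the following completeness statement, in which $j_{\nu,n}$ denote the positive zeros of $J_\nu$.

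\begin{thm} \label{thm:lin}
For any $\nu \ge 0$ and $p \in \mathbb N$, the system
$$
\bigl\{ xJ_\nu^2(j_{\nu,n}x) \bigr\}_{n \ge 1} \cup \bigl\{ xJ_{\nu+p}^2(j_{\nu+p,n}x) \bigr\}_{n \ge 1}
$$
is complete in $L_2(0,1)$.
\end{thm}

The last theorem concerns potentials of arbitrary size.

\begin{thm} \label{thm:gen}
For any $\ell_1 \ge -1/2$ and $\ell_2 - \ell_1 \in \mathbb N$, the following assertions hold.

(i) For every $q \in L_2(0,1)$, local uniqueness holds at $tq$ for all real $t$ outside a set without finite limit points. In particular, local uniqueness holds on an open dense subset of $L_2(0,1)$.

(ii) For every $q \in L_2(0,1)$, the potentials that are isospectral to $q$ and sufficiently close to $q$ lie on a finite-dimensional real-analytic manifold.

(iii) For all $q$ in a residual subset of $L_2(0,1)$, the set of all potentials isospectral to $q$ is discrete.
\end{thm}

The proofs occupy Sections~3--6. They also give the Lipschitz stability estimate \eqref{stab} and Algorithm~\ref{alg:1}.

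\section{Main equation}

Here we replace the two spectra by an element of a Banach space $\mathfrak B$ and derive a linear equation for the difference of two potentials.

Iterating \eqref{volt}, we get
\begin{equation} \label{series}
A_\ell(\rho,q) := \rho\bigl(u_\ell(\rho) - \Delta_\ell(\rho,q)\bigr) = -\sum_{n=1}^\iy \rho^{1-n}\!\!\! \int\limits_{0 < x_1 < \dots < x_n < 1}\!\!\! K_{\ell,n}(\mathbf x,\rho)\,q(x_1)\cdots q(x_n)\,d\mathbf x,
\end{equation}
where $\mathbf x = (x_1, \dots, x_n)$ and
$$
K_{\ell,n}(\mathbf x,\rho) := g_\ell(1,x_n,\rho)\,g_\ell(x_n,x_{n-1},\rho)\cdots g_\ell(x_2,x_1,\rho)\,u_\ell(\rho x_1).
$$

\begin{lem} \label{lem:K}
For $\rho \in \Pi$ and $0 < x_1 < \dots < x_n < 1$, we have $|K_{\ell,n}(\mathbf x,\rho)| \le C^n$. If $p$ is even, then
\begin{equation} \label{difK}
\bigl| K_{\ell_1,n}(\mathbf x,\rho) - (-1)^{p/2}K_{\ell_2,n}(\mathbf x,\rho) \bigr| \le \frac{C^n}{1 + |\rho|x_1}.
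\end{equation}
\end{lem}

\begin{proof}
Let $w(x) := \min\{1, |\rho|x\}^{\max\{\ell,0\}}$. By \eqref{large} and \eqref{small}, $|u_\ell(\rho x)| \le Cw(x)$ and $|e_\ell(\rho x)| \le C/w(x)$. Hence $|g_\ell(x,t,\rho)| \le Cw(x)/w(t)$ for $t \le x$. The product of these bounds telescopes, which gives the first estimate. It implies \eqref{difK} for $|\rho|x_1 \le 1$.

Let $|\rho|x_1 \ge 1$. Up to errors $O((|\rho|x_1)^{-1})$, each factor $g_\ell(x,t,\rho)$ equals $\sin\rho(x-t)$, and the last factor equals $\sin(\rho x_1 - \ell\pi/2)$. For even $p$, these principal parts cancel in \eqref{difK}.
\end{proof}

For $v \in L_2(0,1)$, put
\begin{equation} \label{defF}
F_\ell(\rho) := \int_0^1 v(x)u_\ell(\rho x)e_\ell(\rho x)\,dx.
\end{equation}
For $\rho > 0$, the linear term of the series \eqref{series}, evaluated at $v$, is
\begin{equation} \label{defLa}
(\Lambda_\ell v)(\rho) := -\int_0^1 g_\ell(1,x,\rho)u_\ell(\rho x)v(x)\,dx = \im\bigl(\overline{e_\ell(\rho)}F_\ell(\rho)\bigr).
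\end{equation}
By \eqref{large} and \eqref{small}, for $\rho > 0$ and for $\rho \in \Pi$,
\begin{equation} \label{asF}
F_\ell(\rho) = \frac{i}{2}\int_0^1 v(x)\,dx + \frac{1}{2i}\int_0^1 v(x)e^{i(2\rho x - \ell\pi)}\,dx + O\bigl(h_v(|\rho|)\bigr), \quad
h_v(s) := \int_0^1 \frac{|v(x)|}{1 + sx}\,dx.
\end{equation}
Hilbert's inequality gives
\begin{equation} \label{hilb}
\|h_v\|_{L_2(0,\iy)} \le \pi\|v\|.
\end{equation}
Together with Plancherel's theorem, this shows that
\begin{equation} \label{mean}
(\Lambda_\ell v)(\rho) - \frac12 \re e_\ell(\rho)\int_0^1 v(x)\,dx \in L_2(1,\iy).
\end{equation}

\begin{lem} \label{lem:char}
The spectrum of $L_\ell(q)$ determines $\Delta_\ell(\cdot,q)$ and the mean value of $q$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:char} and Hadamard's theorem, the spectrum determines $\Delta_\ell$ up to a constant factor. Lemma~\ref{lem:K} implies that $A_\ell = \Lambda_\ell q + O(\rho^{-1})$ is bounded as $\rho \to +\iy$. So $\Delta_\ell = u_\ell + O(\rho^{-1})$, which fixes the factor. Since $\re e_\ell \notin L_2(1,\iy)$, the mean value is then determined by \eqref{mean}.
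\end{proof}

Subtracting a constant from $q$ shifts all the eigenvalues by that constant. In view of Lemma~\ref{lem:char}, it is therefore sufficient to consider potentials from $\mathcal H$.

The eigenvalues of the model problem satisfy
$$
\sqrt{\la_{\ell,n}(0)} = j_{\ell+1/2,n} = \pi\Bigl(n + \frac{\ell}{2}\Bigr) - \frac{\ell(\ell+1)}{2\pi n} + O(n^{-2}).
$$
For odd $p$, the two sequences with $\ell = \ell_1, \ell_2$ are asymptotically separated. For even $p$, they form the groups $\{ j_{\ell_1+1/2,\,n+p/2}, \: j_{\ell_2+1/2,\,n} \}$, and the group located near $\rho$ has diameter of order $1/\rho$. Following the idea of \cite{Bond21}, we include in the norm the difference of the two data divided by this diameter. For a pair $f = (f_1, f_2)$ of functions on $(1,\iy)$, define
\begin{equation} \label{defD}
\mathcal D f := \begin{cases}
\Bigl(\dfrac{d^2}{d\rho^2} + 1\Bigr)\Bigl[\rho\bigl(f_1 - (-1)^{p/2}f_2\bigr)\Bigr], & p \text{ even}, \\[2mm]
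0, & p \text{ odd},
\end{cases}
\end{equation}
with derivatives in the sense of distributions. Let $\mathfrak B$ be the space of real pairs with finite norm
$$
\|f\|_{\mathfrak B} := \Bigl( \|f_1\|^2_{L_2(1,\iy)} + \|f_2\|^2_{L_2(1,\iy)} + \|\mathcal D f\|^2_{L_2(1,\iy)} \Bigr)^{1/2}.
$$
The operator $\mathcal D$ is closed, so $\mathfrak B$ is a Hilbert space. Put
$$
S(q) := \bigl(A_{\ell_1}(\cdot,q), A_{\ell_2}(\cdot,q)\bigr), \qquad \Lambda v := (\Lambda_{\ell_1}v, \Lambda_{\ell_2}v).
$$
By Lemma~\ref{lem:char}, isospectral potentials have the same $S(q)$.

\begin{thm} \label{thm:S}
The operator $\Lambda \colon \mathcal H \to \mathfrak B$ is bounded. For $q \in \mathcal H$,
$$
S(q) = \Lambda q + \sum_{n=2}^\iy S_n(q,\dots,q),
$$
where $S_n \colon \mathcal H^n \to \mathfrak B$ are $n$-linear maps of norm at most $C^n/\sqrt{(n-1)!}$. In particular, $S \colon \mathcal H \to \mathfrak B$ is real-analytic. For every $q \in \mathcal H$, the operator $dS(q) - \Lambda$ is compact.
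\end{thm}

The proof is given in Section~4. For $q, \tilde q \in \mathcal H$, Theorem~\ref{thm:S} yields
\begin{equation} \label{main}
\bigl(\Lambda + R(q,\tilde q)\bigr)(q - \tilde q) = S(q) - S(\tilde q), \qquad
R(q,\tilde q) := \int_0^1 \bigl(dS(\tilde q + t(q - \tilde q)) - \Lambda\bigr)\,dt.
\end{equation}
We regard \eqref{main} as a linear equation for $q - \tilde q$ and call it the \textit{main equation}. Its right-hand side is determined by the spectra, and $\Lambda$ depends only on the model problem. The operator $R(q,\tilde q)$ is compact, and its norm tends to zero as $q, \tilde q \to 0$.

\section{Estimates}

In this section, we obtain estimates and identities for the functions \eqref{defF} and prove Theorem~\ref{thm:S}. From now on, primes denote derivatives with respect to $\rho$. We will use a consequence of Cauchy's formula: if $f$ is holomorphic in $\Pi$, then
\begin{equation} \label{cauchy}
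\|f^{(m)}\|_{L_2(1,\iy)} \le C_m\|f\|_{L_2(\Pi)}, \quad m \ge 0.
\end{equation}

\begin{lem} \label{lem:F}
For $v \in \mathcal H$,
\begin{gather} \label{Fup}
\|F_\ell\|_{L_2(0,\iy)} \le C\|v\|, \qquad \|F_\ell^{(m)}\|_{L_2(1,\iy)} \le C_m\|v\|, \quad m \ge 0, \\ \label{Flow}
\|v\| \le C\|\im F_\ell\|_{L_2(0,\iy)}.
\end{gather}
\end{lem}

\begin{proof}
Relations \eqref{asF}, \eqref{hilb} and Plancherel's theorem bound $F_\ell$ in $L_2(0,\iy)$ and in $L_2(\Pi)$. Together with \eqref{cauchy}, this gives \eqref{Fup}.

Since $v$ has zero mean, $\im F_\ell(\rho) = \int_0^1 v(x)\bigl(u_\ell^2(\rho x) - \frac12\bigr)dx$ for $\rho > 0$. The Mellin transform on the line $\re s = 1/2$ turns this integral operator, up to a reflection of $s$, into multiplication by
$$
\mu_\ell(s) := \int_0^\iy \Bigl(u_\ell^2(z) - \frac12\Bigr)z^{s-1}\,dz, \quad 0 < \re s < 1.
$$
The function $\mu_\ell$ is the analytic continuation of $\int_0^\iy u_\ell^2(z)z^{s-1}dz$ from the strip $-1 < \re s < 0$. Therefore, the Weber--Schafheitlin formula \cite[(10.22.57)]{DLMF} gives
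$$
\frac{\mu_\ell(s)}{\mu_0(s)} = \frac{\Gamma(\ell + 1 + s/2)\,\Gamma(1 - s/2)}{\Gamma(\ell + 1 - s/2)\,\Gamma(1 + s/2)}.
$$
On the line $\re s = 1/2$, this ratio has no zeros or poles, and its modulus tends to $1$ at infinity by Stirling's formula. For $\ell = 0$, the kernel is $-\frac12\cos 2\rho x$, so the operator is a nonzero multiple of an isometry. This proves \eqref{Flow}.
\end{proof}

We now link $F_{\ell_1}$ to $F_{\ell_2}$ through the intermediate angular momenta. For $v \in \mathcal H$, put
\begin{gather*}
G_j := (-1)^jF_{\ell_1+j}, \quad j = 0, \dots, p, \qquad a_j := \ell_1 + j, \qquad Z := G_0 - G_p, \\
E := \sum_{j=1}^p \frac{|G_{j-1} - G_j|^2}{4a_j}, \qquad
c := 4\sum_{j=1}^p a_j = 2\ell_2(\ell_2+1) - 2\ell_1(\ell_1+1).
\end{gather*}
Note that $a_j \ge 1/2$ for $j \ge 1$, so $c > 0$ and $E \ge 0$.

\begin{lem} \label{lem:E}
For $\rho > 0$,
\begin{gather} \label{eqZ}
\theta Z = cG_0 + V, \qquad |Z| + |V| \le C\sqrt E, \\ \label{energy}
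\theta E = |G_0|^2 - |G_p|^2,
\end{gather}
where $V$ is a linear combination of the functions $G_{j-1} - G_j$ with constant coefficients. Moreover,
\begin{equation} \label{intE}
\int_0^\iy E\,d\rho = \int_0^\iy \bigl(|G_p|^2 - |G_0|^2\bigr)\,d\rho.
\end{equation}
\end{lem}

\begin{proof}
Let $P_\ell := u_\ell e_\ell$. The recurrences \eqref{rec} give $z\frac{d}{dz}(P_{a-1} + P_a) = 2a(P_{a-1} - P_a)$. Hence
\begin{equation} \label{chain}
\theta(G_{j-1} - G_j) = 2a_j(G_{j-1} + G_j), \quad j = 1, \dots, p.
\end{equation}
Summing over $j$ and writing $G_j = G_0 - (G_0 - G_j)$, we get \eqref{eqZ}. It also follows from \eqref{chain} that
$$
\theta|G_{j-1} - G_j|^2 = 4a_j\bigl(|G_{j-1}|^2 - |G_j|^2\bigr),
$$
and \eqref{energy} is obtained by telescoping. The function $E$ is bounded and integrable on $(0,\iy)$. So $\rho E \to 0$ as $\rho \to 0$ and along some sequence $\rho \to \iy$. Integration of \eqref{energy} by parts yields \eqref{intE}.
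\end{proof}

Put $\om(\rho) := e^{-i(\rho - \ell_1\pi/2)}$ and $\alpha_k := \ell_k(\ell_k+1)/2$ for $k = 1, 2$. Then $\alpha_2 - \alpha_1 = c/4$. By \eqref{large} and Cauchy's formula, for $\rho \ge 1$,
\begin{equation} \label{ebar}
\overline{e_{\ell_1}} = \om\Bigl(1 - \frac{i\alpha_1}{\rho} + \frac{r_1}{\rho^2}\Bigr), \qquad
\overline{e_{\ell_2}} = i^p\om\Bigl(1 - \frac{i\alpha_2}{\rho} + \frac{r_2}{\rho^2}\Bigr),
\end{equation}
where $r_1(\rho)$, $r_2(\rho)$ and all their derivatives are bounded.

\begin{lem} \label{lem:D}
Let $p$ be even, and let $W := (\rho Z)' = cG_0 + V + Z$. Then
\begin{equation} \label{DLa}
\mathcal D\Lambda v = \im\bigl[\om(W' - 2iW)\bigr] + \Bigl(\frac{d^2}{d\rho^2} + 1\Bigr)\Bigl\{ \frac c4\re(\om G_0) - \alpha_2\re(\om Z) + \frac1\rho\im\bigl[\om(r_1G_0 - r_2G_p)\bigr] \Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
From \eqref{defLa} and \eqref{ebar}, we find
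$$
\rho\bigl(\Lambda_{\ell_1}v - (-1)^{p/2}\Lambda_{\ell_2}v\bigr) = \im\Bigl[\om\Bigl(\rho Z + \frac{ic}{4}G_0 - i\alpha_2Z + \frac{r_1G_0 - r_2G_p}{\rho}\Bigr)\Bigr].
$$
It remains to apply the identity $(\om h)'' + \om h = \om(h'' - 2ih')$ to $h = \rho Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
The boundedness of $\Lambda$ follows from \eqref{defLa}, \eqref{DLa}, and \eqref{Fup}.

For $n \ge 2$, define $S_n(q_1,\dots,q_n) = (f_1,f_2)$ by the $n$-th terms of \eqref{series} for $\ell = \ell_1, \ell_2$, with $q(x_j)$ replaced by $q_j(x_j)$. The functions $f_1$, $f_2$ are holomorphic in $\Pi$. By Lemma~\ref{lem:K} and the Cauchy--Schwarz inequality on the simplex,
$$
|f_1(\rho)| + |f_2(\rho)| \le \frac{C^n}{|\rho|\sqrt{n!}}\prod_{j=1}^n\|q_j\|, \quad \rho \in \Pi.
$$
For even $p$, estimate \eqref{difK} gives in addition
\begin{equation} \label{estf}
\bigl|\rho\bigl(f_1 - (-1)^{p/2}f_2\bigr)\bigr| \le \frac{C^n|\rho|^{2-n}}{\sqrt{(n-1)!}}\,h_{q_1}(|\rho|)\prod_{j=2}^n\|q_j\|, \quad \rho \in \Pi.
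\end{equation}
These bounds, together with \eqref{hilb} and \eqref{cauchy}, prove the estimate for the norm of $S_n$.

The series for $dS(q) - \Lambda$ converges in the operator norm. So it remains to show that each of its terms is compact. Such a term is obtained from $S_n$ by placing $v$ in one argument and $q$ in all the others. Consider the integral operators that map $v$ to $f_1$, to $f_2$ and, for even $p$, to $\rho(f_1 - (-1)^{p/2}f_2)$. By \eqref{cauchy}, it suffices to prove that they are compact from $\mathcal H$ to $L_2(\Pi)$.

The first two operators have kernels $O(|\rho|^{-1})$, and so does the third one for $n \ge 3$. For $n = 2$ and $v$ in the second argument, the kernel of the third operator is $O(h_q(|\rho|))$. All these operators are Hilbert--Schmidt.

The only remaining case is $n = 2$ with $v$ in the first argument. Up to sign, the kernel is
$$
\mathcal K(x,\rho) = \int_x^1 \bigl(K_{\ell_1,2} - (-1)^{p/2}K_{\ell_2,2}\bigr)(x,t,\rho)\,q(t)\,dt.
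$$
By \eqref{estf}, the corresponding operator depends continuously on $q$. Hence we may assume that $q \in \mathcal H$ is smooth and supported in $[\delta,1-\delta]$, $\delta > 0$. For $x \ge \delta$, estimate \eqref{difK} gives $\mathcal K = O(|\rho|^{-1})$. For $x < \delta$, we have
$$
\int_x^1 K_{\ell,2}\,q\,dt = P_\ell(\rho x)\int_0^1 g_\ell(1,t,\rho)u_\ell(\rho t)q(t)\,dt - u_\ell^2(\rho x)\int_0^1 g_\ell(1,t,\rho)e_\ell(\rho t)q(t)\,dt.
$$
The factors $P_\ell(\rho x)$ and $u_\ell^2(\rho x)$ are bounded. In both integrals on the right, the coefficient of $q(t)$ on the support of $q$ has the form
$$
b_0(\rho) + b_+(\rho)e^{2i\rho t} + b_-(\rho)e^{-2i\rho t} + O(|\rho|^{-1})
$$
with bounded $b_0$, $b_\pm$. Since $q$ is smooth and has zero mean, both integrals are $O(|\rho|^{-1})$. Thus $\mathcal K = O(|\rho|^{-1})$ for all $x$, and the operator is Hilbert--Schmidt.
\end{proof}

\section{Solvability of main equation}

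The purpose of this section is to prove the following theorem for the model operator $\Lambda$.

\begin{thm} \label{thm:solve}
There exists $C > 0$ such that $\|v\| \le C\|\Lambda v\|_{\mathfrak B}$ for all $v \in \mathcal H$.
\end{thm}

We first study the homogeneous equation and then prove a compactness property.

\begin{lem} \label{lem:homo}
If $v \in \mathcal H$ and $\Lambda_{\ell_1}v = \Lambda_{\ell_2}v = 0$ on $(1,\iy)$, then $v = 0$.
\end{lem}

\begin{proof}
Throughout the proof, $\rho$ is real and sufficiently large. Let $\vartheta := \arg e_{\ell_1}(\rho)$ and $\beta := \arg(e_{\ell_2}(\rho)/e_{\ell_1}(\rho))$. Proposition~\ref{prop:bessel} gives
\begin{equation} \label{phase}
\vartheta' = |e_{\ell_1}|^{-2} = 1 + O(\rho^{-1}), \qquad \beta = -\frac{p\pi}{2} + \frac{c}{4\rho} + O(\rho^{-2}).
\end{equation}
By \eqref{defLa}, the functions $\Phi := e^{-i\vartheta}G_0$ and $e^{-i(\vartheta+\beta)}G_p$ are real. Write $e^{-i\vartheta}Z = X + iY$ with real $X$ and $Y$. Then $e^{-i\vartheta}G_p = \Phi - X - iY$, and therefore
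\begin{equation} \label{Phi}
\Phi = X - Y\cot\beta.
\end{equation}
In these variables, Lemma~\ref{lem:E} reads
\begin{gather} \label{XY}
X' = Y + \frac{c\Phi}{\rho} + O\Bigl(\frac{\sqrt E}{\rho}\Bigr), \qquad Y' = -X + O\Bigl(\frac{\sqrt E}{\rho}\Bigr), \\ \label{Eprime}
\rho E' = X^2 - Y^2 - 2XY\cot\beta.
\end{gather}
Recall that $X^2 + Y^2 = |Z|^2 \le CE$ and that $E$ is integrable.

\smallskip

\textit{Case 1: $p$ is odd.} Then $\cot\beta = O(\rho^{-1})$ and $|\Phi| \le C\sqrt E$. Relations \eqref{XY} and \eqref{Eprime} yield
$$
(XY)' = Y^2 - X^2 + O(E/\rho), \qquad E' = (X^2 - Y^2)/\rho + O(E/\rho^2).
$$
So the function $E_1 := E + XY/\rho$ satisfies $E/2 \le E_1 \le 2E$ and $|E_1'| \le CE_1/\rho^2$. By Gronwall's inequality, $E_1$ either vanishes for all large $\rho$ or is bounded below by a positive constant. The latter contradicts the integrability of $E$. Hence $E = 0$ and $G_0 = 0$ for large $\rho$.

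\smallskip

\textit{Case 2: $p$ is even.} Then $\cot\beta = 4\rho/c + O(1)$, so $c\Phi/\rho = -4Y + O(|Z|/\rho)$. Now \eqref{XY} and \eqref{Eprime} give
$$
X' = -3Y + O(\sqrt E/\rho), \qquad Y' = -X + O(\sqrt E/\rho), \qquad |E'| \le C|Z|^2.
$$
Put $T(\rho) := \int_\rho^\iy |Z(s)|^2\,ds$. Since $E \to 0$ along some sequence, the last inequality implies $E \le CT$. The first two relations imply
$$
-(XY)' = X^2 + 3Y^2 + O\bigl(|Z|\sqrt E/\rho\bigr) \ge \tfrac12|Z|^2 - CT/\rho^2.
$$
Integrate this inequality from $\rho$ to infinity. The product $XY$ tends to zero along the same sequence, and $T$ is non-increasing. We obtain
$$
-\tfrac12T' = \tfrac12|Z|^2 \ge XY \ge \tfrac12T - CT/\rho \ge \tfrac14T.
$$
Consequently, $T = O(e^{-\rho/2})$ and $E = O(e^{-\rho/2})$. By \eqref{Phi}, $G_0 = O(\rho e^{-\rho/4})$.

\smallskip

In both cases, the even entire function of exponential type
$$
\rho^{-2\ell_1-2}\int_0^1 v(x)u_{\ell_1}^2(\rho x)\,dx,
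$$
which equals $\rho^{-2\ell_1-2}\im G_0(\rho)$ for $\rho > 0$, decays exponentially on the real line. Its Fourier transform is real-analytic and, by the Paley--Wiener theorem, compactly supported. Hence the function vanishes identically, and \eqref{Flow} yields $v = 0$.
\end{proof}

\begin{lem} \label{lem:comp}
If $v_n \to 0$ weakly in $\mathcal H$ and $\|\Lambda v_n\|_{\mathfrak B} \to 0$, then $\|v_n\| \to 0$.
\end{lem}

\begin{proof}
We omit the index $n$ in $G_j$, $Z$, $V$, $W$, $E$. For two sequences of functions, we write $f \approx g$ if $f - g \to 0$ in $L_2(1,\iy)$. By the weak convergence, $G_j \to 0$ in $L_2(0,1)$ and, with all derivatives, locally uniformly in $\Pi$. By \eqref{Fup}, the derivatives of $G_j$ of each order are bounded in $L_2(1,\iy)$. This has two consequences.

(a) $G_j^{(m)}/\rho \approx 0$ for all $j$ and $m$.

(b) Let $f$ be the real or imaginary part of a linear combination of the functions $G_j$ or $\om G_j$ with constant coefficients. If $f \approx 0$, then $f' \approx 0$ and $f'' \approx 0$, by interpolation between Sobolev norms.

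It follows from \eqref{eqZ} and (a) that $Z' \approx 0$. Integration by parts then gives $\int_1^\iy \om^2Z^2\,d\rho \to 0$. Taking the real part, we get
\begin{equation} \label{equi}
\|\re(\om Z)\|_{L_2(1,\iy)}^2 - \|\im(\om Z)\|_{L_2(1,\iy)}^2 \to 0.
\end{equation}
Put $\gamma := \om G_0$. From $\Lambda_{\ell_k}v_n \approx 0$, \eqref{defLa}, \eqref{ebar}, and (a), we conclude that
\begin{equation} \label{imzero}
\im\gamma \approx 0, \qquad \im(i^p\om G_p) \approx 0.
\end{equation}
In view of \eqref{Flow}, it suffices to prove that $\gamma \approx 0$.

\smallskip

\textit{Case 1: $p$ is odd.} By \eqref{imzero}, $\re(\om Z) \approx \gamma$ and $\im(\om Z) \approx i\om G_p$. So \eqref{equi} shows that the right-hand side of \eqref{intE} tends to zero. Hence $\int_0^\iy E\,d\rho \to 0$, $Z \approx 0$, and $\gamma \approx 0$.

\smallskip

\textit{Case 2: $p$ is even.} By \eqref{imzero}, $\im(\om Z) \approx 0$, and \eqref{equi} gives $Z \approx 0$. Again, the right-hand side of \eqref{intE} tends to zero. Hence $V \approx 0$ and $W \approx cG_0$. Put $\Phi := \re\gamma$. Using (b), the identity $\om G_0' = \gamma' + i\gamma$, and $\im\gamma \approx 0$, we obtain
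$$
\im\bigl[\om(W' - 2iW)\bigr] \approx c\,\im(\gamma' - i\gamma) \approx -c\Phi.
$$
Substitute this into \eqref{DLa}. The terms with $Z$ and with $1/\rho$ are negligible by (b) and (a), so
$$
0 \approx \mathcal D\Lambda v_n \approx -c\Phi + \frac c4(\Phi'' + \Phi) = \frac c4(\Phi'' - 3\Phi).
$$
Multiplying by $\Phi$ and integrating by parts, we arrive at
$$
\int_1^\iy \bigl(3\Phi^2 + (\Phi')^2\bigr)\,d\rho + \Phi(1)\Phi'(1) \to 0.
$$
The boundary term tends to zero. Thus $\Phi \approx 0$ and $\gamma \approx 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
Otherwise, there is a weakly convergent sequence $v_n \in \mathcal H$ with $\|v_n\| = 1$ and $\|\Lambda v_n\|_{\mathfrak B} \to 0$. Its weak limit belongs to the kernel of $\Lambda$, so it is zero by Lemma~\ref{lem:homo}. This contradicts Lemma~\ref{lem:comp}.
\end{proof}

\begin{remark} \label{rem:norm}
For even $p$, Theorem~\ref{thm:solve} fails if the term with $\mathcal D$ is dropped from the norm. Take a nonzero $\chi \in C_0^\iy(0,1)$ with $\chi(1-x) = \chi(x)$, and let $v_n(x) := \chi(x)\sin(n(2x-1) - \ell_1\pi/2)$. The mean value of $v_n$ tends to zero, so subtracting it affects nothing below. By \eqref{defLa} and \eqref{asF}, for $k = 1, 2$,
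$$
\Lambda_{\ell_k}v_n \approx \pm\frac12\int_0^1 v_n(x)\cos\Bigl(\rho(2x-1) - \frac{\ell_1\pi}{2}\Bigr)dx = \pm\frac14\int_0^1 \chi(x)\sin\bigl((n+\rho)(2x-1) - \ell_1\pi\bigr)\,dx \approx 0,
$$
whereas $\|v_n\|^2 \to \|\chi\|^2/2$.
\end{remark}

\section{Proof of main results}

By Theorem~\ref{thm:solve}, the operator $M := (\Lambda^*\Lambda)^{-1}\Lambda^* \colon \mathfrak B \to \mathcal H$ is bounded, and $M\Lambda$ is the unit operator $I$ in $\mathcal H$. Applying $M$ to the main equation \eqref{main}, we get
\begin{equation} \label{main2}
\bigl(I + MR(q,\tilde q)\bigr)(q - \tilde q) = M\bigl(S(q) - S(\tilde q)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By Theorem~\ref{thm:S}, we can choose $\eps > 0$ such that the norm of $MR(q,\tilde q)$ is at most $1/2$ for all $q, \tilde q \in \mathcal H$ with $\|q\|, \|\tilde q\| \le \eps$. For such potentials, \eqref{main2} implies
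\begin{equation} \label{stab}
\|q - \tilde q\| \le C\|S(q) - S(\tilde q)\|_{\mathfrak B}.
\end{equation}
Now let $q, \tilde q \in L_2(0,1)$ be isospectral and $\|q\|, \|\tilde q\| \le \eps$. By Lemma~\ref{lem:char}, they have the same mean value. Subtracting it preserves isospectrality and does not increase the norms. So we may assume that $q, \tilde q \in \mathcal H$. Then $S(q) = S(\tilde q)$, and \eqref{stab} gives $q = \tilde q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Put $\ell_1 := \nu - 1/2$. Let $y_{\ell,n}$ be the normalized eigenfunctions of $L_\ell(0)$. They are uniformly bounded, and $y_{\ell,n}^2(x)$ is proportional to $xJ^2_{\ell+1/2}(j_{\ell+1/2,n}x)$. The eigenfunction expansion of the Green function of $L_\ell(0)$ on the diagonal reads
$$
\frac{g_\ell(1,x,\rho)u_\ell(\rho x)}{\rho\,u_\ell(\rho)} = \sum_{n=1}^\iy \frac{y_{\ell,n}^2(x)}{\la_{\ell,n}(0) - \rho^2}.
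$$
For $\rho^2$ outside the spectrum, the series converges uniformly in $x$. Suppose that $v \in L_2(0,1)$ is orthogonal to all $y_{\ell_1,n}^2$ and $y_{\ell_2,n}^2$. Then $\Lambda_{\ell_1}v = \Lambda_{\ell_2}v = 0$ by \eqref{defLa}. Relation \eqref{mean} shows that $v \in \mathcal H$, and Lemma~\ref{lem:homo} yields $v = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
As above, it suffices to work in $\mathcal H$. The map $\Psi := MS \colon \mathcal H \to \mathcal H$ is real-analytic and takes equal values at isospectral potentials. By Theorem~\ref{thm:S}, the operator $d\Psi(q) - I$ is compact for every $q$. Let $\Omega$ be the open set of $q$ for which $d\Psi(q)$ is invertible. By the inverse function theorem, local uniqueness holds at every point of $\Omega$.

(i) For fixed $q$, the function $t \mapsto d\Psi(tq) - I$ extends to an entire function with values in the compact operators on the complexification of $\mathcal H$. It vanishes at $t = 0$. By the analytic Fredholm theorem \cite[Theorem~VI.14]{ReS80}, $tq \in \Omega$ for all real $t$ outside a set without finite limit points. Letting $t \to 1$, we see that $\Omega$ is dense.

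(ii) Let $Q$ be the orthogonal projection onto the closed range of $d\Psi(q)$. The map $Q\Psi$ is a submersion onto this range at $q$. Near $q$, its level set through $q$ is a real-analytic manifold of the finite dimension $\dim\ker d\Psi(q)$. This manifold contains all the nearby potentials isospectral to $q$.

(iii) The map $\Psi$ is Fredholm of index zero, so its critical values form a meager set $\mathcal N$ by Smale's theorem \cite{Sm65}. The open dense set $\Omega$ is covered by countably many open sets, each mapped by $\Psi$ homeomorphically onto an open set. Hence $\Psi^{-1}(\mathcal N)$ is meager. If $q \notin \Psi^{-1}(\mathcal N)$, then every potential isospectral to $q$ belongs to $\Omega$, and so it is an isolated point of the isospectral set.
\end{proof}

The proof of Theorem~\ref{thm:loc} leads to the following procedure for solving Inverse Problem~\ref{ip:1}.

\begin{alg} \label{alg:1}
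Let the spectra of $L_{\ell_1}(q)$ and $L_{\ell_2}(q)$ be given for a potential with $\|q\| \le \eps/2$, where $\eps$ is chosen as in the proof of Theorem~\ref{thm:loc}.

\begin{enumerate}
\item Construct $\Delta_{\ell_1}$ from its zeros and find the mean value $\bar q$ of $q$, as in the proof of Lemma~\ref{lem:char}.
\item Subtract $\bar q$ from all the eigenvalues. From the shifted spectra, construct the two characteristic functions and the element $f := S(q - \bar q) \in \mathfrak B$.
\item Construct the operator $\Lambda$ by \eqref{defLa} and put $M := (\Lambda^*\Lambda)^{-1}\Lambda^*$.
\item Put $q_0 := 0$ and $q_{m+1} := q_m - M(S(q_m) - f)$ for $m \ge 0$.
\item Find $q = \bar q + \lim\limits_{m \to \iy} q_m$ in $L_2(0,1)$.
\end{enumerate}
\end{alg}

To justify the last step, put $q^\circ := q - \bar q$. By \eqref{main2}, $q_{m+1} - q^\circ = -MR(q_m,q^\circ)(q_m - q^\circ)$. Induction on $m$ shows that $\|q_m\| \le \eps$ and $\|q_m - q^\circ\| \le 2^{-m}\|q^\circ\|$.

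\end{document}
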